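\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FS}{\mathfrak{S}}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Div}{Div}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions*}{Conventions}

\title[The weight morphism of double nested Hilbert schemes]{The weight morphism of double nested \\ Hilbert schemes of points on curves}
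\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert schemes, symmetric products, reverse plane partitions}
\subjclass[2020]{Primary 14C05; Secondary 05E14.}

\begin{document}

\begin{abstract}
The irreducible components of the double nested Hilbert scheme $C^{[\bn]}$ of a smooth curve are indexed by the factorisations of the reverse plane partition $\bn$, and each has dimension equal to the weight of $\bn$. We give a short proof of this theorem of Graffeo, Lella, Monavari, Ricolfi and Sammartano, found independently by Schimpf. The formula for the weight, applied to divisors in place of their degrees, defines a morphism from $C^{[\bn]}$ to a symmetric product of $C$, and the components can be read off from it. The same morphism leads to short proofs of the smoothness criterion for the components and of the reducedness of $C^{[\bn]}$.
\end{abstract}

\maketitle
\tableofcontents

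\section{Introduction}

\subsection{Overview}
Fix a smooth curve $C$, a Young diagram $\lambda$ and a \emph{reverse plane partition} $\bn$ of shape $\lambda$, that is, an order-preserving map $\lambda\to\BN$. Monavari's \emph{double nested Hilbert scheme} $C^{[\bn]}$ \cite{Mon} parametrises tuples $Z=(Z_\Box)_{\Box\in\lambda}$ of effective divisors on $C$, with $\deg Z_\Box=\bn_\Box$, which increase along rows and columns. Its geometry was described in \cite{GLMRS} in terms of the \emph{weight}
\begin{equation}\label{eq:weight}
\omega(\bn)=\sum_{(i,j)\in\lambda}\bigl(\bn_{i,j}-\bn_{i-1,j}-\bn_{i,j-1}+\bn_{i-1,j-1}\bigr),
\end{equation}
where entries with a negative index are zero.

This note reproves that description from one observation: the sum \eqref{eq:weight} telescopes along each column. This has two consequences.
\begin{itemize}
\item[(1)] The generators of the monoid of reverse plane partitions have weight one, because only one column contributes (cf.~Lemma~\ref{lem:main}).
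\item[(2)] With $Z$ in place of $\bn$, the sum is an \emph{effective} divisor. It therefore defines a morphism $\pi\colon C^{[\bn]}\to C^{(\omega(\bn))}$, which we call the \emph{weight morphism} (cf.~Definition~\ref{def:pi}).
\end{itemize}
Each factorisation of $\bn$ gives a lift along $\pi$ of the quotient map $C^{\omega(\bn)}\to C^{(\omega(\bn))}$. The images of these lifts are the components.

\subsection{Main results}
A \emph{factorisation} of $\bn$ is an unordered expression of $\bn$ as a sum of characteristic functions of nonempty connected upper sets of $\lambda$, and its \emph{length} is the number of summands (cf.~Section~\ref{sec:defs}). Our goal is the main theorem of \cite{GLMRS}, which is Theorem~A there.

\begin{thm}[Corollary~\ref{cor:length}, Theorem~\ref{thm:components}]\label{thm:A}
For every smooth curve $C$ and every reverse plane partition $\bn$, the following hold.
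\begin{itemize}
\item[\normalfont(1)] The factorisations $T$ of $\bn$ are in bijection with the irreducible components $V_T$ of $C^{[\bn]}$.
\item[\normalfont(2)] The length of $T$ and the dimension of $V_T$ are both equal to $\omega(\bn)$.
\end{itemize}
Hence $C^{[\bn]}$ has pure dimension $\omega(\bn)$.
\end{thm}

The whole proof consists of Lemma~\ref{lem:main} and Sections \ref{sec:pi} and~\ref{sec:components}. The rest of the note gives two further applications of $\pi$. The first recovers \cite[Thm.~B]{GLMRS}.

\begin{thm}[Theorem~\ref{thm:smooth}]\label{thm:B}
The normalisation of $V_T$ is a product of symmetric products of $C$. The component $V_T$ is smooth if and only if it is normal, if and only if the distinct summands of $T$ are linearly independent.
\end{thm}

The second recovers the reducedness and complete intersection statements of \cite[\S4.1]{GLMRS}. It does not use the description of $C^{[\bn]}$ as a zero locus \cite[Thm.~2.8]{Mon}, on which they rest there.

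\begin{thm}[Theorem~\ref{thm:flat}]\label{thm:C}
The weight morphism is finite, flat and generically \'etale, and $C^{[\bn]}$ is a reduced local complete intersection.
\end{thm}

The motivic formula \cite[Thm.~C]{GLMRS} is a separate matter and is not treated here.\footnote{Its variables $q_\Box$ should be taken constant along diagonals, as in the identity of Gansner \cite{Gan} from which it is derived. With one variable for each box and $\lambda=(2,2)$, the product side contains the term $[C]\,q_{0,0}q_{1,0}q_{0,1}$, whose exponent is not a reverse plane partition.}

\subsection{Relation to earlier work}
The two proofs of Theorem~\ref{thm:A} known to us both pass through the generic structure of the scheme $C^{[\bn]}$. The proof in \cite[\S2.2, \S3.2]{GLMRS} classifies the irreducible elements of the monoid and finds their weight by counting corners. It then introduces the locus of free configurations, shows that this locus is open and dense, and identifies it by comparing moduli functors. Schimpf \cite[\S2]{Sch}, working over a complex projective curve, shows that a disjoint union of products of symmetric products maps birationally onto $C^{[\bn]}$. For this he proves bijectivity over a dense open subset, together with generic smoothness and purity of the target.

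From these papers we take the parametrisation of a component by a factorisation, and the decomposition into level sets in Lemma~\ref{lem:main}\,(1). The simplification is that the single identity \eqref{eq:key} shows that the images of the parametrisations are closed, have the right dimension, and are distinct. No open locus has to be constructed, and neither generic smoothness nor the classification of irreducible elements is needed.

Differences of adjacent divisors are a familiar tool. They identify the nested Hilbert scheme of a curve with a product of symmetric products \cite{Che}, and they are the coordinates on the ambient space of \cite[\S2.4]{Mon}. Finite maps that forget columns, which are related to the construction in Section~\ref{sec:flat}, occur in \cite[App.~A]{GLMRS}. The test vector in the proof of Theorem~\ref{thm:smooth} is the one used in \cite[\S3.3]{GLMRS}.

\begin{conventions*}
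The ground field $\bfk$ is algebraically closed of characteristic $0$, and $C$ is smooth, connected and quasiprojective. Points are closed points, and irreducible components carry their reduced structure. We write $C^{(m)}=C^m/\FS_m$.
\end{conventions*}

\section{Reverse plane partitions and their weight}

\subsection{Young diagrams and factorisations}\label{sec:defs}
We identify a partition $\lambda_0\geq\lambda_1\geq\cdots\geq\lambda_{l-1}>0$ with the set of boxes
\[
\lambda=\{(i,j)\in\BN^2 \mid i<l,\ j<\lambda_i\},
\]
ordered componentwise. The index $i$ numbers the columns from left to right and $j$ grows downwards, so the bottom box of column $i$ is $(i,\lambda_i-1)$.

A subset $U\subset\lambda$ is an \emph{upper set} if it contains every box of $\lambda$ larger than one of its own. Two boxes are \emph{adjacent} if they share an edge, and connectedness refers to this adjacency.

\begin{definition}
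A \emph{Young indicator} is the characteristic function $\chi_U$ of a nonempty connected upper set $U\subset\lambda$. A \emph{factorisation} of $\bn$, of \emph{length} $r$, is an unordered list $\bnu_1,\dots,\bnu_r$ of Young indicators, repetitions allowed, whose sum is $\bn$. The finite set of factorisations of $\bn$ is denoted $\Fact(\bn)$.
\end{definition}

\subsection{The weight, column by column}
Formula \eqref{eq:weight} defines $\omega(f)$ for any function $f$ from $\lambda$ to an abelian group, and $\omega$ is additive in $f$. The summand at $(i,j)$ is $g_j-g_{j-1}$, where $g_j=f_{i,j}-f_{i-1,j}$ and $g_{-1}=0$. Summing down each column gives
\begin{equation}\label{eq:columns}
\omega(f)=\sum_{i=0}^{l-1}\partial_i f,\qquad\text{where}\quad \partial_i f=f_{i,\lambda_i-1}-f_{i-1,\lambda_i-1}.
\end{equation}
In words, each column contributes its bottom entry minus the entry to the left of it.

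\begin{lemma}\label{lem:main}
\leavevmode
\begin{itemize}
\item[\normalfont(1)] Every reverse plane partition has a factorisation.
\item[\normalfont(2)] Every Young indicator has weight one.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $\bn=\sum_{s\geq1}\chi_{\{\bn\geq s\}}$ and split each upper set $\{\bn\geq s\}$ into its connected components. These are upper sets too, since a larger box is reached from a smaller one by steps to the right and downwards.

(2) Let $U$ be a nonempty connected upper set. A column that misses $U$ contributes $0-0$ to $\omega(\chi_U)$, and the leftmost column that meets $U$ contributes $1-0$. If $i$ is any other column that meets $U$, then by connectedness $U$ contains two boxes $(i-1,j)$ and $(i,j)$. It therefore contains $(i-1,\lambda_i-1)$ and $(i,\lambda_i-1)$, and the column contributes $1-1$.
\end{proof}

The additivity of $\omega$ now gives the combinatorial half of Theorem~\ref{thm:A}.

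\begin{corollary}\label{cor:length}
Every factorisation of $\bn$ has length $\omega(\bn)$.\qed
\end{corollary}

\section{Components: classification, dimension and smoothness}

From now on $\bn$ is fixed and $w=\omega(\bn)$.

\subsection{The moduli space and its weight morphism}\label{sec:pi}
For a $\bfk$-scheme $S$, a \emph{family of divisors} of degree $m$ is a closed subscheme of $C\times S$ that is finite and locally free of degree $m$ over $S$. We use two standard facts.
\begin{itemize}
\item[(D1)] The functor of families of degree $m$ is represented by $C^{(m)}$, a smooth variety of dimension $m$. The finite quotient map $C^m\to C^{(m)}$ is $(P_1,\dots,P_m)\mapsto P_1+\dots+P_m$ \cite[\S6.3]{Del}.
\item[(D2)] Families of divisors are effective Cartier divisors on $C\times S$. If $D$ and $E$ are families, so is $D+E$, and so is $E-D$ when $D\subset E$. These operations add and subtract degrees, and commute with base change \cite[\S\S1.1--1.3]{KM}.
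\end{itemize}

By definition, $C^{[\bn]}$ is the closed subscheme of $\prod_{\Box\in\lambda}C^{(\bn_\Box)}$ representing tuples of families $Z=(Z_\Box)$ such that $Z_\Box\subset Z_{\Box'}$ whenever $\Box\leq\Box'$ \cite[\S2.2]{Mon}. Regard such a tuple as a function from $\lambda$ to the group of Cartier divisors. Each $\partial_iZ$ is a difference of nested families. By \eqref{eq:columns} and (D2), $\omega(Z)$ is thus a family of divisors of degree $w$.

\begin{definition}\label{def:pi}
The \emph{weight morphism} is
\[
\pi\colon C^{[\bn]}\longrightarrow C^{(w)},\qquad Z\longmapsto\omega(Z).
\]
\end{definition}

For instance, if $\lambda$ is a rectangle then $\pi(Z)$ is the divisor in the bottom right corner, and if $\lambda=(2,1)$ then $\pi(Z)=Z_{0,1}+Z_{1,0}-Z_{0,0}$.

\subsection{Irreducible components, purity and connectedness}\label{sec:components}
For a reverse plane partition $\bmm$ and an effective divisor $D$, write $\bmm\cdot D$ for the nested tuple $(\bmm_\Box D)_{\Box\in\lambda}$. Clearly $\omega(\bmm\cdot D)=\omega(\bmm)D$.

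Let $T\in\Fact(\bn)$. By Corollary~\ref{cor:length} we can list its members as $\bnu_1,\dots,\bnu_w$, and by (D2) we obtain a morphism
\[
\psi_T\colon C^w\longrightarrow C^{[\bn]},\qquad (P_1,\dots,P_w)\longmapsto \bnu_1\cdot P_1+\dots+\bnu_w\cdot P_w .
\]
Its image $V_T$ does not depend on the order of the list. Since each $\bnu_k$ has weight one,
\begin{equation}\label{eq:key}
\pi\circ\psi_T(P_1,\dots,P_w)=P_1+\dots+P_w .
\end{equation}

\begin{theorem}\label{thm:components}
The map $T\mapsto V_T$ is a bijection from $\Fact(\bn)$ to the set of irreducible components of $C^{[\bn]}$, and $\dim V_T=w$ for every $T$.
\end{theorem}

\begin{proof}
By \eqref{eq:key} the composite $\pi\circ\psi_T$ is finite. As $\pi$ is separated, $\psi_T$ is finite. Hence $V_T$ is closed and irreducible of dimension $w$.

The $V_T$ cover $C^{[\bn]}$. Indeed, any point can be written as $Z=\sum_{P\in C}\bmm_P\cdot P$, where $\bmm_P$ lists the multiplicities of $P$ in the divisors $Z_\Box$. The $\bmm_P$ are reverse plane partitions with sum $\bn$. Factorising each of them by Lemma~\ref{lem:main}\,(1) exhibits $Z$ as a point of some $V_T$.

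Finally, suppose that $V_T\subset V_{T'}$, and choose distinct points $P_1,\dots,P_w\in C$. Then $\sum_k\bnu_k\cdot P_k=\sum_k\bnu'_k\cdot Q_k$ for some points $Q_k$, where the $\bnu'_k$ are the members of $T'$. Applying $\pi$ gives $\sum_k P_k=\sum_k Q_k$, so after renumbering we have $Q_k=P_k$ for all $k$. Comparing multiplicities at $P_k$ gives $\bnu'_k=\bnu_k$, and so $T'=T$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{corollary}
Every component contains the points $\bn\cdot P$, for $P\in C$. In particular, $C^{[\bn]}$ is connected.
\end{corollary}

\begin{proof}
We have $\bn\cdot P=\psi_T(P,\dots,P)$ for every $T$.
\end{proof}

\subsection{Normalisation and singularities of the components}
Let $I$ be the set of indicators occurring in $T\in\Fact(\bn)$, and let $n_{\bnu}\geq1$ be the number of occurrences of $\bnu\in I$. The morphism $\psi_T$ factors through the quotient of $C^w$ by $\prod_{\bnu}\FS_{n_{\bnu}}$, giving a surjection
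\[
\varphi_T\colon\prod_{\bnu\in I}C^{(n_{\bnu})}\longrightarrow V_T,\qquad (D_{\bnu})_{\bnu}\longmapsto\sum_{\bnu\in I}\bnu\cdot D_{\bnu}.
\]

\begin{theorem}\label{thm:smooth}
The morphism $\varphi_T$ is the normalisation of $V_T$. Moreover, any one of the following statements implies all the others:
\begin{itemize}
\item[\normalfont(a)] $V_T$ is smooth,
\item[\normalfont(b)] $V_T$ is normal,
\item[\normalfont(c)] $\varphi_T$ is an isomorphism,
\item[\normalfont(d)] $\mathrm{d}\varphi_T$ is injective at every point,
\item[\normalfont(e)] $I$ is a linearly independent subset of $\BZ^\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:key}, $\pi\circ\varphi_T$ is the finite map $C^w/\prod_{\bnu}\FS_{n_{\bnu}}\to C^w/\FS_w$, so $\varphi_T$ is finite. If $Z=\sum\bnu\cdot D_{\bnu}$ and $\pi(Z)=\sum D_{\bnu}$ is reduced, then $D_{\bnu}$ consists of the points $P$ with $\bmm_P=\bnu$. Thus $\varphi_T$ is generically injective, hence birational in characteristic $0$. Its source is smooth, so it is the normalisation. It follows that (a), (b), (c) are equivalent and imply (d).

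Let $\Pi=\bigoplus_{P\in C}\bfk(C)/\OO_{C,P}$ be the space of principal parts. The tangent space to $C^{(m)}$ at $D$ is $H^0(\OO_C(D)/\OO_C)\subset\Pi$, the deformation with local equation $f+\varepsilon g$ corresponding to $g/f$. Since $f+\varepsilon g=f(1+\varepsilon g/f)$, adding divisors adds tangent vectors in $\Pi$. Therefore $\varphi_T$ and $\mathrm{d}\varphi_T$ are both restrictions of the map
\[
M_A\colon A^I\longrightarrow A^\lambda,\qquad (x_{\bnu})_{\bnu}\longmapsto\Bigl(\sum_{\bnu\in I}\bnu_\Box\,x_{\bnu}\Bigr)_{\Box\in\lambda},
\]
with $A=\Div(C)$ and $A=\Pi$ respectively.

If (e) holds, then $M_A$ is injective for every torsion-free abelian group $A$, in particular for these two. A finite morphism that is injective on points and on tangent vectors is a closed immersion, so (c) holds.

If (e) fails, take a nontrivial relation $\sum m_{\bnu}\bnu=0$ and a local parameter $t$ at a point $P\in C$. Then $(m_{\bnu}t^{-1})_{\bnu}$ is a nonzero tangent vector at $(n_{\bnu}P)_{\bnu}$ which is killed by $M_\Pi$, so (d) fails.
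\end{proof}

\section{Flatness and reducedness}\label{sec:flat}

We now build $\pi$ out of the \emph{addition maps} $\prod_sC^{(a_s)}\to C^{(a)}$, where $a=\sum_s a_s$. An addition map is the natural map $C^a/\prod_s\FS_{a_s}\to C^a/\FS_a$. It is therefore finite, and \'etale over the locus of reduced divisors, above which $\FS_a$ acts freely. Being a finite map between smooth varieties of the same dimension, it is also \emph{syntomic}, that is, flat with local complete intersection fibres. All these properties are stable under base change and composition.

\begin{theorem}\label{thm:flat}
The morphism $\pi$ is finite and syntomic, and it is \'etale over the locus of reduced divisors. Consequently $C^{[\bn]}$ is a reduced local complete intersection.
\end{theorem}

\begin{proof}
Put $X_0=\prod_iC^{(\partial_i\bn)}$. Then $\pi$ is the map $C^{[\bn]}\to X_0$, $Z\mapsto(\partial_iZ)_i$, followed by an addition map.

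Number the boxes column by column from left to right, going up each column from the bottom. Let $X_r$ parametrise a point $(D_i)$ of $X_0$ together with divisors $Z_\Box$ of degree $\bn_\Box$ for the first $r$ boxes. We require the inclusions between adjacent boxes among these, and the equation $\partial_iZ=D_i$ for each column already begun. As usual $Z_{-1,j}=0$. Then $X_{|\lambda|}=C^{[\bn]}$.

Let $(i,j)$ be the box with number $r+1$. Its only possible neighbours among the first $r$ boxes are $(i-1,j)$ and $(i,j+1)$.

\emph{Case I: $(i,j)$ is a bottom box.} Then $Z_{i,j}=Z_{i-1,j}+D_i$ is forced, and $X_{r+1}\cong X_r$.

\emph{Case II: $(i,j)$ is not a bottom box.} Over $X_r$ we have $Z_{i-1,j}\subset Z_{i-1,j+1}\subset Z_{i,j+1}$, so $E=Z_{i,j+1}-Z_{i-1,j}$ is a family of divisors. By (D2), inserting $Z_{i,j}$ between $Z_{i-1,j}$ and $Z_{i,j+1}$ is the same as writing $E$ as a sum of two families, of degrees $a=\bn_{i,j}-\bn_{i-1,j}$ and $b=\bn_{i,j+1}-\bn_{i,j}$. Hence
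\[
X_{r+1}\cong X_r\times_{C^{(a+b)}}\bigl(C^{(a)}\times C^{(b)}\bigr).
\]

So $\pi$ is a composite of base changes of addition maps, and is finite and syntomic. By induction on $i$, every divisor in column $i$ is contained in $D_0+\dots+D_i$. When $\sum_iD_i$ is reduced, each divisor $E$ above is therefore reduced, and each step is \'etale.

As $C^{(w)}$ is smooth and $\pi$ is syntomic, $C^{[\bn]}$ is a local complete intersection. The sheaf of algebras $\pi_*\OO_{C^{[\bn]}}$ is locally free, so it embeds in its generic fibre, which is a product of fields. Thus $C^{[\bn]}$ is reduced.
\end{proof}

\begin{example}
For $\lambda=(2,2)$ and $\bn=\left(\begin{smallmatrix}0&1\\1&2\end{smallmatrix}\right)$, the construction gives $C^{[\bn]}\cong C^2\times_{C^{(2)}}C^2$. This is the union of the graphs of the identity and of the transposition of $C^2$. They are the components $V_T$ attached to the two factorisations
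\[
\begin{pmatrix}0&1\\1&1\end{pmatrix}+\begin{pmatrix}0&0\\0&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&0\\1&1\end{pmatrix}+\begin{pmatrix}0&1\\0&1\end{pmatrix},
\]
in agreement with \cite[Ex.~2.6]{Mon}.
\end{example}

\end{document}
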